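\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\k{{\Bbbk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\DPic}{\operatorname{DPic}}
\newcommand{\StPic}{\operatorname{StPic}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\add}{\operatorname{add}}
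\newcommand{\str}{\operatorname{str}}

\begin{document}

\title[Derived Picard groups of products of cyclic blocks]{Derived Picard groups of products of cyclic blocks via gentle covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the derived Picard group of an arbitrary tensor product of Brauer tree algebras, and so of any tensor product of blocks with cyclic defect groups. The key result is that a tilting complex relating two such products is itself a tensor product. Thus the braid symmetries of the factors, their permutations and a connected group of automorphisms account for everything. As an application, we show that with two or more factors a stable equivalence lifts to a derived equivalence in at most one way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a finite dimensional algebra. The symmetries of its derived category form the derived Picard group $\DPic(A)$, introduced by Yekutieli \cite{Ye} and Rouquier-Zimmermann \cite{RZ}. Computing this group when $A$ is a block of a finite group is a problem going back to \cite{RZ}. The answer measures how far the equivalence predicted by Brou\'e's abelian defect group conjecture is from being unique.

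A block with a non-trivial cyclic defect group is Morita equivalent to a Brauer tree algebra. Here Rouquier-Zimmermann found an action of a braid group, which is faithful by work of Khovanov-Seidel \cite{KS}, and the whole derived Picard group was later computed by Volkov-Zvonareva \cite{VZ}. Derived Picard groups are also understood for preprojective algebras of Dynkin type \cite{Mi}, for gentle algebras \cite{Op} and for Fukaya categories of closed surfaces \cite{WZ}. Tensoring with a commutative local algebra can be handled by the lifting techniques of Eisele \cite{Ei} and Gnedin \cite{Gn}.

The first blocks to consider after those of cyclic defect are their tensor products, which occur as blocks of direct products of groups. The smallest one with no local factor is the group algebra of $S_3 \times S_3$ in characteristic $3$. It already has wild representation type, so one cannot proceed by classifying complexes. It also has many tilting complexes which are not tensor products. As far as we know, its derived Picard group had not been determined.

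In this paper we solve the problem for all tensor products $A = A_1 \otimes \dots \otimes A_r$ of Brauer tree algebras, with arbitrary trees and multiplicities and in any characteristic. We show that a tilting complex over $A$ whose endomorphism algebra is again such a product must be a tensor product of tilting complexes (Theorem \ref{thm:main}). This gives $\DPic(A)$ in terms of the known groups $\DPic(A_i)$ (Theorem \ref{thm:dpic}). It also shows that for $r \ge 2$ the derived Picard group embeds in the stable Picard group (Theorem \ref{thm:stable}). For $r=1$ this map usually has an infinite kernel.

The proof deforms one factor into a gentle algebra and treats the remaining factors as coefficients. Several of its ingredients have appeared elsewhere. The deformation is a Green order, as in \cite{Ei}, and complexes are lifted to it following Rickard \cite{Ri4}. The gentle algebra has a boundary functor, which expresses the relative Calabi-Yau structure of Brav-Dyckerhoff \cite{BD}. Such a functor remains spherical on admissible subcategories (see Addington \cite{Ad} and Halpern-Leistner-Shipman \cite{HLS}), and Pirozhkov \cite{Pi} used this to study admissible subcategories on del Pezzo surfaces. The rigidity of admissible subcategories is due to Kawatani-Okawa \cite{KO}, and their passage to equivariant categories to Elagin \cite{El}. Covering spaces are used to classify complexes over gentle algebras in \cite{HKK}. We prove the versions that we need.

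What makes these ideas effective here is that the boundary is disconnected. A twist of the boundary category has to permute its components, however wild the coefficients are. On a large enough cover, this fact alone forces a complex to be a tensor product.

\section{Definitions and Main Results}

Here we fix our conventions, recall the algebras in question and state the results.

\subsection{Notation}\label{sec:notation}

We work over an algebraically closed field $\k$ and write $\otimes$ for $\otimes_\k$. Algebras are finite dimensional, except for the ring $R$ in sections \ref{sec:example} and \ref{sec:step4}. Modules are right modules unless we say otherwise.

We write $\per A$ for the homotopy category of bounded complexes of finitely generated projective $A$-modules. Each object is represented by a minimal complex (one whose differential lands in the radical), unique up to isomorphism. We write $\hom(U,V)$ for the complex of maps and $\Hom^*(U,V)$ for its cohomology. The notations $\add U$ and $\thick(U)$ have their usual meaning.

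An algebra is {\bf connected} if it is non-zero and is not a product of two non-zero algebras. If $B$ is a symmetric algebra then its symmetrizing form defines a supertrace $\str$ on endomorphisms of complexes of projectives, and
\begin{equation}\label{eq:CY}
\Hom^i(U,V) \times \Hom^{-i}(V,U) \rightarrow \k, \qquad (f,g) \mapsto \str(gf)
\end{equation}
is a perfect pairing. So every semiorthogonal decomposition of $\per B$ is orthogonal, and it is trivial if $B$ is connected.

A {\bf tilting complex} is an object $T \in \per A$ with $\Hom^i(T,T) = 0$ for $i \ne 0$ and $\thick(T) = \per A$. It is basic if it has no repeated indecomposable summand. Since the number of distinct summands is the rank of $K_0$, two tilting complexes whose sum is tilting have the same additive closure.

The group $\DPic(A)$ consists of the isomorphism classes of invertible objects in the derived category of $A$-bimodules. All derived equivalences below are induced by invertible complexes of bimodules. Let $\Aut^0(A)$ be the identity component of the (reduced) algebraic group $\Aut(A)$ and let $\Pic^0(A)$ be its image in $\DPic(A)$. We use the following known results.
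\begin{enumerate}
\item[(D1)] A tilting complex $T$ is the image of $\End(T)$ under a derived equivalence $\per \End(T) \rightarrow \per A$, and the natural map from the centre of $A$ to the centre of $\End(T)$ is an isomorphism. A derived equivalence $\per A \rightarrow \per C$ taking $A$ to $C$ is induced by an isomorphism of algebras \cite{Ri1, Ri3}.
\item[(D2)] The subgroup $\Pic^0(A)$ is normal in $\DPic(A)$ and it fixes every tilting complex up to isomorphism \cite{HS, Ro}.
\end{enumerate}
We put
$$ G(A) := \DPic(A) / (\Pic^0(A) \times \langle [1] \rangle). $$

\subsection{Brauer tree algebras}

Take a planar tree with $e \ge 1$ edges. Give one vertex a multiplicity $m \ge 1$ and the other vertices multiplicity $1$. Form a quiver whose vertices are the edges of the tree, with one oriented cycle running through the edges around each vertex of the tree. We call these the basic cycles. The {\bf Brauer tree algebra} of type $(e,m)$ is given by two kinds of relations. Arrows from different basic cycles compose to zero, and the two basic cycles starting at a given edge become equal when raised to their multiplicities.

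Loops at leaves of multiplicity $1$ are redundant, so we delete them (keeping one if $e=m=1$). The following properties of a Brauer tree algebra $C$ can be read off from the presentation.
\begin{enumerate}
\item[(B1)] $C$ is basic, connected and symmetric. Its quiver has no multiple arrows, and the basic cycles form a basis of the first homology of the quiver.
\item[(B2)] In any grading for which the vertices and arrows are homogeneous, the socle of $C$ lies in a single degree $D$. For each vertex $a$ we have $e_a C e_a = \k[c]/(c^{\mu+1})$, where $\mu \in \{1,m\}$ and $\mu \deg c = D$. The socle of $C$ is central.
\item[(B3)] There is a grading with all arrows in positive degree. For it, each graded piece of each $e_a C e_{a'}$ is zero or is spanned by a single path.
\end{enumerate}

The {\bf star} $A(e,m)$ is the path algebra of an oriented $e$-cycle modulo the paths of length $em+1$. A basic algebra is derived equivalent to $A(e,m)$ if and only if it is a Brauer tree algebra of type $(e,m)$ \cite{Ri2, GR}. The type is recovered from the number of simple modules, which is $e$, and the Cartan determinant, which is $em+1$.

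\subsection{Tilting complexes and derived Picard groups}

\begin{Theorem}\label{thm:main}
Let $A = A_1 \otimes \dots \otimes A_r$ be a tensor product of Brauer tree algebras and let $T$ be a basic tilting complex over $A$. Then $\End(T)$ is isomorphic to a tensor product of Brauer tree algebras if and only if $T \cong T_1 \otimes \dots \otimes T_r$ for some tilting complexes $T_i$ over $A_i$.
\end{Theorem}

The derived Picard group is a derived invariant, so to describe it we may assume that the factors are stars.

\begin{Theorem}\label{thm:dpic}
Let $A_i = A(e_i,m_i)$ and $A = A_1 \otimes \dots \otimes A_r$. Let $\Sigma \subset S_r$ be the group of permutations which preserve the types $(e_i,m_i)$. Then every element of $\DPic(A)$ has the form
$$ (\Phi_1 \otimes \dots \otimes \Phi_r) \circ \sigma \circ \alpha \qquad \text{with } \Phi_i \in \DPic(A_i), \ \sigma \in \Sigma, \ \alpha \in \Pic^0(A). $$
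If all $e_i \ge 2$ then $G(A) \cong \bigl( G(A_1) \times \dots \times G(A_r) \bigr) \rtimes \Sigma$.
\end{Theorem}

\begin{Remark}
The blocks of $\k[G_1 \times \dots \times G_r]$ are the tensor products of blocks of the $\k G_i$. So these theorems apply whenever the latter blocks have cyclic defect groups. In characteristic $p$ this includes all blocks of $S_p \times \dots \times S_p$ and of $SL_2(p) \times \dots \times SL_2(p)$.
\end{Remark}

\section{Example: powers of the symmetric group $S_3$}\label{sec:example}

The smallest case already shows what the theorems say and where the proof comes from. Suppose that $\k$ has characteristic $3$, so that $\k S_3 = A(2,1)$. By \cite{RZ} we have $G(\k S_3) \cong PSL_2(\Z)$, the quotient of the three strand braid group by its centre. Theorem \ref{thm:dpic} now gives
$$ G(\k[S_3^{\,r}]) \cong PSL_2(\Z) \wr S_r. $$

Take $r=2$ and let $P_{ij} = P_i \otimes P_j$ be the four indecomposable projectives. Mutating at a single vertex gives the tilting complex
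$$ P_{12} \oplus P_{21} \oplus P_{22} \oplus \bigl( P_{12} \oplus P_{21} \rightarrow P_{11} \bigr), $$
where $P_{11}$ sits in degree $1$ and the map is given by the two arrows. Exactly three of its four summands are projective, so it is not a tensor product. Repeated mutation leads to many algebras derived equivalent to $\k[S_3 \times S_3]$. Theorem \ref{thm:main} says that whenever a sequence of mutations returns to the original algebra, the resulting complex has become a product again.

Graded $\k S_3$-modules are the same as graded modules over $\k[t]/(t^3)$. This ring is the quotient of the node $R = \k[t,y]/(ty)$, with $\deg t = 1$ and $\deg y = 2$, by the element $y - t^2$. Free graded $R$-modules are described by the quiver with vertex set $\Z$, arrows $t: i \rightarrow i+1$ and $y : i \rightarrow i+2$, and relations $ty = yt = 0$. The $t$-arrows alone form a line, whereas this quiver has many unoriented cycles. So it has many covering spaces, and these are what we gain by deforming.

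\section{Preliminaries}\label{sec:prelim}

This section collects facts about admissible subcategories, gradings and the gentle algebras that we use. Section \ref{sec:gradings} is not needed until the last step of the proof.

\subsection{Admissible subcategories}\label{sec:adm}

Let $\sU, \sV \subset \per A$ be thick subcategories with $\Hom^*(\sU,\sV) = 0$. The objects $M$ which fit into a triangle $U \rightarrow M \rightarrow V$ with $U \in \sU$ and $V \in \sV$ form a thick subcategory (for closure under summands see \cite[Proposition 2.1]{IY}). So if $\sU$ and $\sV$ generate $\per A$ then every object fits into such a triangle. In this case $\sV = \sU^\perp$ and $\sU = {}^\perp \sV$, the inclusion of $\sU$ has a right adjoint and the inclusion of $\sV$ has a left adjoint. A thick subcategory is {\bf admissible} if its inclusion has both adjoints.

\begin{Lemma}\label{lem:adm}
Let $U \in \per A$ and let $\sE = \hom(U,U)$. If $\hom(U,M)$ and $\hom(M,U)$ are perfect dg $\sE$-modules for all $M \in \per A$ then $\thick(U)$ is admissible.
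\end{Lemma}
\begin{proof}
The functor $\hom(U,\cdot)$ identifies $\thick(U)$ with the category of perfect dg $\sE$-modules \cite{Ke}. The object corresponding to $\hom(U,M)$ represents $\Hom(\cdot, M)$ on $\thick(U)$. This gives the right adjoint, and the left adjoint is obtained dually.
\end{proof}

\subsection{Gradings and isomorphisms}\label{sec:gradings}

Let $C = C_1 \otimes \dots \otimes C_s$ be a tensor product of Brauer tree algebras. Its quiver is the product of the quivers of the factors. An arrow coming from $C_j$ is called a $j$-arrow. Let $\bD \subset \Aut(C)$ be the group of automorphisms which fix the vertex idempotents $e_v$ and rescale the arrows.

Suppose that a function from the arrows to an abelian group has the same sum along the two sides of each commutative square. Then it is a $1$-cocycle on a product of connected graphs. By the K\"unneth formula,
\begin{equation}\label{eq:kunneth}
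\text{it is a coboundary plus a sum of functions pulled back from the factors.}
\end{equation}
In particular, up to an inner automorphism, every element of $\bD$ is a tensor product of automorphisms of the $C_j$. Changing a grading by a coboundary will be called {\bf shifting} it. If $C$ is the endomorphism algebra of a graded complex then this amounts to shifting the gradings of its summands.

\begin{Lemma}\label{lem:torus}
The identity component $\bD^0$ is a maximal torus of $\Aut(C)$. Its fixed subalgebra is $\bigoplus_v \k e_v$, and each of its weight spaces in $e_v C e_w$ is spanned by a path. Up to an automorphism of $C$ and a shift, every $\Z^r$-grading of $C$ is a tensor product of gradings of the $C_j$ in which the vertices and arrows are homogeneous.
\end{Lemma}
\begin{proof}
The gradings from (B3) give a $\Z^s$-grading of $C$, and hence a subtorus of $\bD^0$. The degree zero part is $\bigoplus_v \k e_v$, and each non-zero graded piece of $e_v C e_w$ is spanned by a path. This proves the second claim.

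A torus containing $\bD^0$ preserves this grading. It permutes the $e_v$, so it fixes them because it is connected. Hence it rescales the arrows, which proves that $\bD^0$ is maximal.

A $\Z^r$-grading is an action of a torus. After conjugation it factors through $\bD^0$, so the last claim follows from (\ref{eq:kunneth}).
\end{proof}

\begin{Lemma}\label{lem:iso}
Let $\mu : C_1 \otimes \dots \otimes C_s \rightarrow C'_1 \otimes \dots \otimes C'_{s'}$ be an isomorphism between tensor products of Brauer tree algebras. Then $s = s'$. Up to an element of $\Aut^0(C)$, the map $\mu$ is given by a permutation $\sigma$ and isomorphisms $C_j \rightarrow C'_{\sigma(j)}$.
\end{Lemma}
\begin{proof}
Maximal tori are conjugate under $\Aut^0(C)$, so we may assume that $\mu$ matches the two tori $\bD^0$. By Lemma \ref{lem:torus} it then takes vertices to vertices and paths to multiples of paths. Since it preserves the square of the radical, it takes arrows to multiples of arrows.

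By (\ref{eq:kunneth}) and (B2), the weights of $\bD^0$ on $\bigoplus_v e_v C e_v$ span a cone with rays $D_1, \dots, D_s$, where $D_j$ is the weight of the socle of $C_j$. These are linearly independent by (B3). A non-zero cycle has weight on the ray through $D_j$ exactly when it consists of $j$-arrows, and each $j$-arrow lies on such a cycle. Since $\mu$ matches the two cones, we get $s=s'$ and a permutation $\sigma$ such that $\mu$ takes $j$-arrows to multiples of $\sigma(j)$-arrows.

Two vertices have the same $j$th coordinate if and only if they can be joined without using $j$-arrows. So $\mu$ is a product map on vertices. By fixing all coordinates but the $j$th we obtain isomorphisms $\mu_j : C_j \rightarrow C'_{\sigma(j)}$. The factors have no multiple arrows, so $\mu$ differs from the tensor product of the $\mu_j$ by an element of $\bD$. We conclude by (\ref{eq:kunneth}), since inner automorphisms lie in $\Aut^0(C)$.
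\end{proof}

The next lemma is a form of Rouquier's transfer of gradings \cite{Ro}.

\begin{Lemma}\label{lem:gradable}
A tilting complex $T$ over a $\Z^r$-graded algebra $A$ is isomorphic to a complex of graded projective modules.
\end{Lemma}
\begin{proof}
Take $T$ minimal. Let $\varphi_s$ for $s \in \bT = (\k^\times)^r$ be the automorphisms defined by the grading. Consider the algebraic group of pairs $(s,f)$, where $s \in \bT$ and $f$ is a $\k$-linear automorphism of the complex $T$ with $f(xa) = f(x) \varphi_s(a)$. By (D2) it maps onto $\bT$, and hence so does a maximal torus in it.

The weights of this torus grade $T$ by a lattice containing $\Z^r$, compatibly with the grading of $A$. The cosets of $\Z^r$ split $T$ into direct summands, and we translate the grading of each summand into $\Z^r$.
\end{proof}

\subsection{Two-coloured gentle algebras}\label{sec:gentle}

Let $Q$ be a finite quiver without oriented cycles whose arrows are coloured $t$ or $y$. Assume that at each vertex at most one arrow of each colour enters and at most one of each colour leaves. Let $\Lambda$ be the path algebra modulo all paths which use both colours. We call $\Lambda$ a {\bf two-coloured gentle algebra}. It has finite global dimension and its Euler form is unimodular.

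A {\bf $t$-thread} is a connected component of the quiver obtained by deleting the $y$-arrows. It is a directed line, possibly with a single vertex. We define $y$-threads in the same way. Put $\epsilon_b = 1$ if $b$ is a $t$-thread and $\epsilon_b = -1$ if it is a $y$-thread. The {\bf thread graph} $H$ has the threads as its vertices. Its edges are the vertices of $Q$, each joining the two threads which contain it.

For a thread $b$, let $M_b$ be the left $\Lambda$-module with a basis indexed by the vertices of $b$. The arrows of $b$ act by matrix units and all other arrows act by zero.

Now fix a connected symmetric algebra $B$ and let $L = \Lambda \otimes B$. A complex $E \in \per L$ can be written as
$$ E = \bigoplus_{v \in Q_0} P_v \otimes E_v, \qquad d = \sum_\gamma \gamma \otimes d_\gamma. $$
Here $P_v = e_v \Lambda$, each $E_v$ is a graded projective $B$-module and $\gamma$ runs over the non-zero paths. The trivial path at $v$ makes $E_v$ into a complex, which is minimal if $E$ is. The {\bf support} of a minimal complex $E$ is the subgraph of $H$ formed by the edges $v$ with $E_v \ne 0$.

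Define $F_b(E) := E \otimes_\Lambda M_b \in \per B$. Concretely, this is $\bigoplus_{v \in b} E_v$ with differential $\sum_{\gamma \subset b} d_\gamma$. Together these give the {\bf boundary functor}
$$ F : \per L \rightarrow \sG := \bigoplus_b \sG_b, \qquad \sG_b = \per B. $$
Its right adjoint $F^R$ sends $N \in \sG_b$ to $M_b^* \otimes N$. Its left adjoint sends $N \in \sG_b$ to $\RHom_\Lambda(M_b,\Lambda) \otimes N$. We equip $\sG$ with the perfect pairing $\langle f, g \rangle = \sum_b \epsilon_b \str(g_b f_b)$.

\begin{Lemma}\label{lem:les}
For $E, E' \in \per L$ there is a long exact sequence
$$ \dots \rightarrow \Hom^i(E',E) \xrightarrow{F} \Hom^i(FE',FE) \rightarrow \Hom^{-i}(E,E')^* \rightarrow \Hom^{i+1}(E',E) \rightarrow \cdots $$
in which the second map is $f \mapsto \langle f, F(\cdot) \rangle$.
\end{Lemma}
\begin{proof}
The same formulas define maps of complexes
$$ 0 \rightarrow \hom(E',E) \rightarrow \hom(FE',FE) \rightarrow \hom(E,E')^* \rightarrow 0. $$
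Exactness can be checked when $E' = P_v \otimes B$ and $E = P_w \otimes B$. Using $B \cong B^*$, the sequence is then the tensor product of $B$ with the corresponding sequence for $B = \k$. So take $B=\k$. The middle term has a basis indexed by the threads containing both $v$ and $w$.

If $v \ne w$ then each of these threads contains exactly one path between $v$ and $w$, in one direction or the other. These paths form a basis of $\Hom(P_v,P_w) \oplus \Hom(P_w,P_v)$, so the sequence is exact. If $v = w$ then the sequence is $\k \rightarrow \k^2 \rightarrow \k$ with maps $(1,1)$ and $(1,-1)$, which is also exact.
\end{proof}

\section{Proof of Main Theorem \ref{thm:main}}\label{sec:proof}

If $T = T_1 \otimes \dots \otimes T_r$ then $\End(T)$ is the tensor product of the Brauer tree algebras $\End(T_i)$. So only the converse needs proof.

The plan is as follows. In Steps 1 to 3 we keep the notation of section \ref{sec:gentle} and fix an admissible subcategory $\sA \subset \per L$. We write $p$ for the right adjoint of its inclusion and study the objects
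$$ E^b := p(M_b^* \otimes B) \in \sA. $$
We first show that $F(E^b)$ has at most two non-zero components (Step 1). On a suitable cover the support of $E^b$ becomes a forest, and then this forces $E^b \cong X^b \otimes B$ (Step 2). It follows that an admissible subcategory equivalent to $\per B'$, with $B'$ connected and symmetric, has the form $X \otimes \per B$ (Step 3). We carry this over from $\Lambda$ to a graded star by deforming (Step 4). Finally, we find a grading for which this applies to $T$ and split off the factors one at a time (Step 5).

\subsection{Step 1: A permutation of the threads}

\begin{Proposition}\label{prop:step1}
There is a permutation $\pi$ of the threads such that $F_c(E^b) = 0$ for $c \notin \{b, \pi(b)\}$. Moreover, if $\pi(b) \ne b$ then $F_b(E^b) \cong B$.
\end{Proposition}
\begin{proof}
Consider a distinguished triangle
\begin{equation}\label{eq:univ}
N' \xrightarrow{\delta} FE \xrightarrow{\varepsilon} N \rightarrow N'[1]
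\end{equation}
in $\sG$ with $E \in \sA$. We claim that the following conditions are equivalent.
\begin{enumerate}
\item For all $E' \in \sA$ the map $\Hom^*(E',E) \rightarrow \Hom^*(FE',N)$, $g \mapsto \varepsilon \circ Fg$, is bijective.
\item For all $E' \in \sA$ the map $\Hom^*(E,E') \rightarrow \Hom^*(N',FE')$, $g \mapsto Fg \circ \delta$, is bijective.
\end{enumerate}
Let $W = \Hom^*(FE',FE)$. Lemma \ref{lem:les} and the triangle give two long exact sequences through $W$, namely
\begin{gather*}
\Hom^*(E',E) \xrightarrow{\alpha} W \xrightarrow{\alpha'} \Hom^*(E,E')^*, \\
\Hom^*(FE',N') \xrightarrow{\beta} W \xrightarrow{\beta'} \Hom^*(FE',N).
\end{gather*}
The map in (1) is $\beta' \alpha$. Up to signs, the map in (2) is the transpose of $\alpha' \beta$. If $\beta'\alpha$ is bijective then $\alpha$ is injective and $\beta'$ is surjective in every degree. So both sequences are short exact and
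$$ W = \operatorname{im} \alpha \oplus \ker \beta' = \ker \alpha' \oplus \operatorname{im} \beta. $$
Hence $\alpha' \beta$ is bijective. The converse is proved in the same way.

Call a triangle satisfying these conditions universal. The restriction of $F$ to $\sA$ has both adjoints. So every object of $\sG$ occurs as $N$ in a universal triangle, and every object occurs as $N'$ in one. Moreover, $N$ determines $E \cong p F^R(N)$ and $\varepsilon$, so it determines $N'$ up to isomorphism. Write $N^\dagger = N'$. The assignment $N \mapsto N^\dagger$ is surjective on isomorphism classes and respects direct sums.

Next we show that
\begin{equation}\label{eq:orth}
\Hom^*(N_1,N_2) = 0 \iff \Hom^*(N_1^\dagger, N_2^\dagger) = 0.
\end{equation}
Take universal triangles for $N_1$ and $N_2$ and consider the map
$$ \Hom^*(E_1,E_2) \rightarrow \Hom^*(N_1^\dagger,N_2), \qquad g \mapsto \varepsilon_2 \circ Fg \circ \delta_1. $$
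By (1) it is identified with composition with $\delta_1$ on $\Hom^*(FE_1,N_2)$. So it is bijective if and only if the left side of (\ref{eq:orth}) holds. By (2) it is identified with composition with $\varepsilon_2$ on $\Hom^*(N_1^\dagger,FE_2)$. So it is bijective if and only if the right side holds. This proves (\ref{eq:orth}). In particular $N^\dagger = 0$ only if $N = 0$.

Let $P \in \sG_c$ be an indecomposable projective. Then $P \cong N^\dagger$ for an indecomposable $N$, which lies in a single $\sG_b$. By (\ref{eq:orth}), this $b$ is determined by $P$ and is the same for any two indecomposable projectives with a non-zero map between them. Since $B$ is connected, it depends only on $c$. Call it $\kappa(c)$.

If $N \in \sG_b$ and $\kappa(c) \ne b$ then $N^\dagger$ is orthogonal to all projectives in $\sG_c$, again by (\ref{eq:orth}). So the component of $N^\dagger$ in $\sG_c$ vanishes. As $N^\dagger \ne 0$ for $N \ne 0$, the map $\kappa$ is surjective and therefore bijective. Putting $\pi = \kappa^{-1}$, we find that $N^\dagger \in \sG_{\pi(b)}$ for all $N \in \sG_b$. The result follows from the universal triangle for $N = B \in \sG_b$, whose middle term is $F(E^b)$.
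\end{proof}

\begin{Corollary}\label{cor:forest}
Suppose that the support of $E^b$ is a non-empty forest. Then $E^b \cong X \otimes B$ for some $X \in \per \Lambda$ with $\sum_c \dim H^*(X \otimes_\Lambda M_c) = 2$.
\end{Corollary}
\begin{proof}
Write $E$ for the minimal complex representing $E^b$. If $c$ is a leaf of the support, with edge $v$, then $F_c(E) = E_v$. This is a non-zero minimal complex, so $c \in \{b, \pi(b)\}$. A non-empty forest with at most two leaves is a path. Hence $\pi(b) \ne b$ and the support is a path $v_1, \dots, v_n$ from $b$ to $\pi(b)$. In particular $E_{v_1} = F_b(E) \cong B$, and by minimality this is an isomorphism of complexes.

Let $c_i$ be the thread shared by $v_i$ and $v_{i+1}$, and let $\gamma_i$ be the path between them in $c_i$. The $\gamma_i$ are the only non-trivial paths which can occur in the differential of $E$. Up to shift, $F_{c_i}(E)$ is the cone of $d_{\gamma_i}$, and it vanishes. So $d_{\gamma_i}$ is a homotopy equivalence of minimal complexes, hence an isomorphism.

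We use these maps in turn to identify each $E_{v_i}$ with a shift of $B$. Then every $d_{\gamma_i}$ becomes the identity, so $E \cong X \otimes B$ where $X$ has one summand $P_{v_i}$ for each $i$. The complex $X \otimes_\Lambda M_c$ is one-dimensional for the two ends $c$ of the path and is acyclic otherwise.
\end{proof}

\subsection{Step 2: Unwinding the support}

Fix a prime $\ell$ different from the characteristic of $\k$. Given a function $u : Q_0 \rightarrow \Z$, grade $L$ by putting $B$ and the $t$-arrows in degree $0$ and a $y$-arrow $v \rightarrow w$ in degree $u(w) - u(v)$. Let $\varphi_s$ for $s \in \k^\times$ be the corresponding automorphisms.

Let $\tilde{Q}$ be the quiver with vertex set $Q_0 \times \Z/\ell$ in which an arrow $v \rightarrow w$ of degree $n$ lifts to arrows $(v,i) \rightarrow (w,i+n)$. It defines a two-coloured gentle algebra $\tilde{\Lambda}$. Each thread of $Q$ has $\ell$ disjoint lifts. The thread graph of $\tilde{\Lambda}$ is the $\Z/\ell$-cover of $H$ given by the $1$-cochain $u$, where edges are oriented from $y$-threads to $t$-threads.

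Modules over $\tilde{L} = \tilde{\Lambda} \otimes B$ are $\Z/\ell$-graded $L$-modules. Forgetting the grading gives a functor $q_* : \per \tilde{L} \rightarrow \per L$. It has a two-sided adjoint $q^*$, and
$$ q^* L \cong \tilde{L}, \qquad q_* q^* E \cong \bigoplus_{s^\ell = 1} \varphi_s^* E. $$

\begin{Lemma}\label{lem:lift}
The subcategory $\tilde{\sA} = \thick(q^* \sA)$ of $\per \tilde{L}$ is admissible. The right adjoint $\tilde{p}$ of its inclusion satisfies $q_* \tilde{p}(E) \cong p (q_* E)$ for all $E$.
\end{Lemma}
\begin{proof}
We first show that $\sA$ is stable under every $\varphi_s^*$. Take a triangle $U \rightarrow L \rightarrow V$ with $U \in \sA$ and $V \in \sA^\perp$. Then $\sA = \thick(U)$ and $\sA^\perp = \thick(V)$. The complex $\hom(U, \varphi_s^* V)$ is finite dimensional, with a differential given by Laurent polynomials in $s$. It is acyclic for $s=1$, and hence for all but finitely many $s$. For these $s$ we have $\varphi_s^* (\sA^\perp) \subset \sA^\perp$. Every element of $\k^\times$ is a product of two such values. So $\sA^\perp$ is stable, and therefore so are $\sA$ and ${}^\perp \sA$.

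It follows that $q_* q^*$ preserves each of these three subcategories. By adjunction,
$$ \Hom^*(q^* \sA, q^* (\sA^\perp)) = 0 = \Hom^*(q^*({}^\perp \sA), q^* \sA). $$
Each of these two pairs generates $\per \tilde{L}$, since $q^* L \cong \tilde{L}$. So $\tilde{\sA}$ is admissible by section \ref{sec:adm}. Finally, $q_*$ takes $\tilde{\sA}$ into $\sA$ and $\tilde{\sA}^\perp$ into $\sA^\perp$, which gives the last claim.
\end{proof}

\begin{Proposition}\label{prop:step2}
For each thread $b$ we have $E^b \cong X^b \otimes B$ for some $X^b \in \per \Lambda$. If $X^b \ne 0$ then $\sum_c \dim \Hom^*(X^b, X^c) = 2$.
\end{Proposition}
\begin{proof}
Let $n_0$ bound the number of indecomposable projective summands in each of the minimal complexes $E^b$. We claim that a tower of covers as above leads to a thread graph with no cycle of length at most $n_0$.

To see this, take successively the covers defined by the indicator functions of the edges of $H$. A cycle in the resulting graph projects to a closed walk in $H$ without backtracking, which crosses each edge zero times modulo $\ell$ when counted with signs. Such a walk is not a cycle, so it contains a strictly shorter cycle. Thus the length of a shortest cycle has increased. Repeating this proves the claim.

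Let $\tilde{\Lambda}$ be the algebra at the top of the tower. Applying Lemma \ref{lem:lift} at each stage gives an admissible subcategory $\tilde{\sA}$. For a lift $\tilde{b}$ of $b$ we have $q_* M_{\tilde{b}}^* \cong M_b^*$, and hence $q_* E^{\tilde{b}} \cong E^b$. The functor $q_*$ preserves minimal complexes and indecomposable projectives. So the support of $E^{\tilde{b}}$ has at most $n_0$ edges, and it is a forest.

If $E^b \ne 0$ then Corollary \ref{cor:forest} gives $E^{\tilde{b}} \cong \tilde{X} \otimes B$, and we take $X^b = q_* \tilde{X}$. The complex $X^b \otimes_\Lambda M_c$ is the sum of the complexes $\tilde{X} \otimes_{\tilde{\Lambda}} M_{\tilde{c}}$ over the lifts $\tilde{c}$ of $c$. So $\sum_c \dim H^*(X^b \otimes_\Lambda M_c) = 2$. On the other hand, adjunction gives
$$ \Hom^*(X^b,X^c) \otimes B \cong \Hom^*(E^b,E^c) \cong \Hom^*(F_c(E^b), B) \cong H^*(X^b \otimes_\Lambda M_c)^* \otimes B. $$
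Comparing dimensions completes the proof.
\end{proof}

\subsection{Step 3: Admissible subcategories generated by a symmetric algebra}

Recall that $X \in \per \Lambda$ is exceptional if $\Hom^*(X,X) = \k$.

\begin{Proposition}\label{prop:step3}
Let $U \in \per L$ be such that $\sA = \thick(U)$ is admissible and $\Hom^*(U,U)$ is a connected symmetric algebra $B'$ concentrated in degree zero. Then $U \cong X \otimes T'$, where $X \in \per \Lambda$ is exceptional and $T'$ is a tilting complex over $B$ with $\End(T') \cong B'$.
\end{Proposition}
\begin{proof}
We have $\sA \simeq \per B'$. So $\sA$ has the duality (\ref{eq:CY}) and no non-trivial semiorthogonal decomposition.

We first show that the objects $E^b$ generate $\sA$. By Lemma \ref{lem:les}, the $B'$-module $\Hom^*(U, pF^RFU) = \Hom^*(FU,FU)$ is concentrated in degree zero, where it is an extension of $(B')^* \cong B'$ by $B'$. So it is free of rank two and $pF^RFU \cong U \oplus U$. But $pF^R$ takes all of $\sG$ into the thick subcategory generated by the $E^b$.

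Next we find an exceptional $X$ with $X \otimes B \in \sA$. Choose $b$ such that $Y := X^b$ is non-zero. By Proposition \ref{prop:step2}, either $Y$ is exceptional, and we take $X = Y$, or else $\dim \Hom^*(Y,Y) = 2$ and $\Hom^*(Y,X^c) = 0$ for all $c \ne b$.

In the second case $E^b$ generates a semiorthogonal component of $\sA$, so $\sA = \thick(Y \otimes B)$. Duality in $\sA$ shows that $\Hom^i(Y,Y)$ and $\Hom^{-i}(Y,Y)$ have the same dimension. Since the identity has degree zero, $\Hom^*(Y,Y)$ is concentrated in degree zero. If it is $\k \times \k$ then we take $X$ to be a summand of $Y$.

It remains to exclude $\End(Y) \cong \k[x]/(x^2)$. The forgetful functor $\per L \rightarrow \per \Lambda$ takes $\sA$ into $\thick(Y)$ and $\sA^\perp$ into $\thick(Y)^\perp$. It takes $L$ to a sum of copies of $\Lambda$. So $\thick(Y)$ and $\thick(Y)^\perp$ generate $\per \Lambda$. Now $\thick(Y) \simeq \per \k[x]/(x^2)$ has Grothendieck group $\Z[Y]$, and $\chi(Y,Y) = 2$. Hence $\chi(Y, \cdot)$ takes only even values on $K_0(\per \Lambda)$. The Euler form is unimodular, so $[Y]$ is divisible by $2$ in $K_0(\per \Lambda)$. Then $4$ divides $\chi(Y,Y) = 2$, which is absurd.

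So we have an exceptional $X$ with $X \otimes B \in \sA$. The functor $X \otimes (\cdot) : \per B \rightarrow \sA$ is fully faithful and has the right adjoint $\RHom_\Lambda(X, \cdot)$. Its image is a non-zero semiorthogonal component of $\sA$, so it is all of $\sA$. Thus $U \cong X \otimes T'$, where $T'$ generates $\per B$ and $\Hom^*(T',T') \cong B'$.
\end{proof}

\begin{Remark}
It matters that $B$ is symmetric. If $\Lambda$ and $B$ are both the path algebra of the quiver $\bullet \rightarrow \bullet$ then an indecomposable projective over $\Lambda \otimes B$ satisfies the hypotheses of Proposition \ref{prop:step3} with $B' = \k$, but not its conclusion.
\end{Remark}

\subsection{Step 4: Deforming a star}\label{sec:step4}

We grade the star $A(e,m)$ by putting one arrow in degree $1$ and the others in degree $0$. We call this the standard grading. As before, $B$ is a connected symmetric algebra, which we place in degree $0$. For complexes of graded modules, $\hom(U,V)_n$ denotes the complex of maps of internal degree $n$.

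\begin{Proposition}\label{prop:step4}
Let $U$ be a bounded complex of finitely generated graded projective modules over $A(e,m) \otimes B$, and let $\sE = \hom(U,U)_0$. Suppose that
\begin{enumerate}
\item $H^*(\sE)$ is a connected symmetric algebra $B'$ in cohomological degree zero,
\item $\hom(U,U)_n$ is acyclic for $n < 0$,
\item $\hom(U,M)_0$ and $\hom(M,U)_0$ are perfect over $\sE$ for every bounded complex $M$ of finitely generated graded projective modules.
\end{enumerate}
Then $U \cong X \otimes T'$, where $X \in \per A(e,m)$ and $T'$ is a tilting complex over $B$ with $\End(T') \cong B'$.
\end{Proposition}
\begin{proof}
Put $N = em$. Unrolling the cyclic quiver identifies graded $A(e,m)$-modules with graded modules over $\k[t]/(t^{N+1})$, where $\deg t = 1$. Maps of degree $n$ become maps of degree $en$. We use the degree in $t$ for the rest of the proof. Thus (2) implies that $\hom(U,U)_{-jN}$ is acyclic for all $j \ge 1$. Let
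$$ R = \k[t,y]/(ty), \qquad \deg y = N, \qquad z = y - t^N. $$
Then $z$ is a homogeneous non-zero-divisor and $R/(z) = \k[t]/(t^{N+1})$.

We first lift $U$ to $R \otimes B$. Lift its terms to graded projective modules and its differential to a map $\partial$ of internal degree zero. Suppose that $\partial^2 = z^j h$ with $j \ge 1$. Then $h$ commutes with $\partial$, so it reduces to a cocycle in $\hom(U,U)_{-jN}$. This cocycle is a coboundary, so after changing $\partial$ by a multiple of $z^j$ we may assume that $z^{j+1}$ divides $\partial^2$. For large $j$ there are no non-zero maps of degree $-jN$ between our modules. So the process stops and gives a complex $\hat{U}$ with $\hat{U}/z\hat{U} = U$.

Let $M$ be any bounded complex of finitely generated graded projective $R \otimes B$-modules. The complex $\hom(\hat{U},M)_0$ has a finite filtration by the subcomplexes $z^j \hom(\hat{U},M)_{-jN}$. Its quotients are $\hom(U, M/zM)_{-jN}$ for $j \ge 0$.

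Taking $M = \hat{U}$ and using (2), we see that $\hat{\sE} := \hom(\hat{U},\hat{U})_0 \rightarrow \sE$ is a quasi-isomorphism. For general $M$ this is a filtration by dg $\hat{\sE}$-modules. Its quotients are perfect by (3), applied to grading shifts of $M/zM$. So $\hom(\hat{U},M)_0$ is perfect over $\hat{\sE}$. The same argument applies to $\hom(M,\hat{U})_0$.

Choose a finite interval $I \subset \Z$ containing the degrees of the generators of all terms of $\hat{U}$. Let $\Lambda$ be the algebra of degree zero endomorphisms of the free $R$-module with one generator in each degree $i \in I$. It has vertex set $I$ and arrows given by multiplication by $t$ and by $y$, subject only to $ty = yt = 0$. So it is a two-coloured gentle algebra.

The complexes of graded projective $R \otimes B$-modules generated in degrees $I$ form the category $\per(\Lambda \otimes B)$. By Lemma \ref{lem:adm}, $\thick(\hat{U})$ is admissible in it. Proposition \ref{prop:step3} now gives $\hat{U} \cong \hat{X} \otimes T'$, and we reduce modulo $z$.
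\end{proof}

\subsection{Step 5: Splitting off one factor}

The following graded statement holds for arbitrary symmetric coefficients.

\begin{Proposition}\label{prop:step5}
Let $A_1$ be a star with its standard grading and let $B, B'$ be connected symmetric algebras in degree zero. Let $C_1$ be a Brauer tree algebra, graded so that its vertices and arrows are homogeneous and its socle has positive degree. Suppose that $T$ is a graded tilting complex over $A_1 \otimes B$ with $\End(T) \cong C_1 \otimes B'$ as graded algebras. Then
$$ \add T = \add (X \otimes T') $$
for tilting complexes $X$ over $A_1$ and $T'$ over $B$, with $\End(T') \cong B'$.
\end{Proposition}
\begin{proof}
Write $T = \bigoplus_a U_a$, where $a$ runs over the vertices of $C_1$ and $U_a$ is the image of $e_a \otimes 1$. We check the hypotheses of Proposition \ref{prop:step4} for $U_a$. By (B2) we have $\Hom^*(U_a,U_a) = \k[c]/(c^{\mu+1}) \otimes B'$ with $\deg c > 0$. This gives (1) and (2).

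The cohomology of $\hom(U_a,T)$ is a free $B'$-module of finite rank. So $\hom(U_a,T)$ is perfect over $\sE = \hom(U_a,U_a)_0$. Since $T$ generates, $\hom(U_a,M)$ is perfect over $\sE$ for every $M \in \per(A_1 \otimes B)$. When $M$ is graded, so is its direct summand $\hom(U_a,M)_0$. The same argument works for $\hom(M,U_a)_0$, which gives (3).

Therefore $U_a \cong X_a \otimes T'_a$, where $T'_a$ is tilting with endomorphism algebra $B'$. Suppose that $a$ and $a'$ are joined by an arrow. Then
$$ \Hom^*(U_a,U_{a'}) \cong \Hom^*(X_a,X_{a'}) \otimes \Hom^*(T'_a,T'_{a'}) $$
is non-zero and lies in cohomological degree zero. So $\Hom^*(T'_a,T'_{a'})$ lies in a single degree. Shifting $T'_{a'}$ and $X_{a'}$ in opposite directions, we may assume that this degree is zero. By (\ref{eq:CY}) the sum $T'_a \oplus T'_{a'}$ is then tilting, so $\add T'_a = \add T'_{a'}$.

Proceeding along a spanning tree of the quiver of $C_1$, we arrange that all the $T'_a$ have the same additive closure. Let $T'$ be one of them and let $X = \bigoplus_a X_a$. Then $\add T = \add(X \otimes T')$. The K\"unneth formula shows that $\Hom^i(X,X) = 0$ for $i \ne 0$, and restricting to $A_1$ shows that $X$ generates $\per A_1$.
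\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $r$, the case $r=1$ being trivial. After applying a tensor product of derived equivalences we may assume that the $A_i$ are stars. Their standard gradings give a $\Z^r$-grading of $A$. By Lemma \ref{lem:gradable} we may take $T$ to be graded.

Suppose that $\End(T) \cong C_1 \otimes \dots \otimes C_s$. By Lemma \ref{lem:torus}, after changing this isomorphism and shifting the gradings of the summands of $T$, it is a tensor product of $\Z^r$-graded algebras with homogeneous vertices and arrows. Let $D_j \in \Z^r$ be the degree of the socle of $C_j$.

The centre of $\End(T)$ lies in $\bigoplus_v e_v \End(T) e_v$ and contains the socle of each $C_j$. So by (B2) its degrees span the cone generated by $D_1, \dots, D_s$. In the same way, the degrees of the centre of $A$ span the positive orthant in $\mathbb{R}^r$. The isomorphism of centres in (D1) preserves degrees, so these cones are equal. In particular $s \ge r$. Exchanging the roles of the two tensor products gives $r \ge s$. So $s = r$ and, after renumbering, $D_j$ is a positive multiple of the $j$th basis vector.

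Now keep only the first coordinate of the grading. The socle of $C_1$ has positive degree. For $j \ge 2$ all basic cycles of $C_j$ have degree zero, so by (B1) the grading of $C_j$ is a coboundary. After another shift, $B' = C_2 \otimes \dots \otimes C_r$ lies in degree zero. Proposition \ref{prop:step5} with $B = A_2 \otimes \dots \otimes A_r$ gives $\add T = \add(X \otimes T')$ with $\End(T') \cong B'$.

By induction $T' \cong T_2 \otimes \dots \otimes T_r$. Let $T_1$ be the basic complex with $\add T_1 = \add X$. Then $T$ and $T_1 \otimes \dots \otimes T_r$ are basic and have the same additive closure, so they are isomorphic.
\end{proof}

\section{Derived and stable Picard groups}

We now pass from tilting complexes to equivalences.

\begin{Corollary}\label{cor:equiv}
Let $A = A_1 \otimes \dots \otimes A_r$ and $A' = A'_1 \otimes \dots \otimes A'_s$ be tensor products of Brauer tree algebras and let $\Phi : \per A' \rightarrow \per A$ be a derived equivalence. Then $s=r$. Up to an element of $\Pic^0(A')$, the functor $\Phi$ is given by a permutation $\sigma$ and derived equivalences $\per A'_j \rightarrow \per A_{\sigma(j)}$. In particular, $A$ and $A'$ are derived equivalent if and only if their factors have the same types up to order.
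\end{Corollary}
\begin{proof}
By Theorem \ref{thm:main} we have $\Phi(A') \cong T_1 \otimes \dots \otimes T_r$. Each $C_i = \End(T_i)$ is a Brauer tree algebra, and (D1) gives equivalences $\Psi_i : \per C_i \rightarrow \per A_i$ taking $C_i$ to $T_i$. The composition $(\Psi_1 \otimes \dots \otimes \Psi_r)^{-1} \circ \Phi$ takes $A'$ to $C_1 \otimes \dots \otimes C_r$. So it is induced by an isomorphism of algebras, and we apply Lemma \ref{lem:iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dpic}]
The first claim is Corollary \ref{cor:equiv} with $A' = A$. It shows that the natural homomorphism
$$ \bigl( G(A_1) \times \dots \times G(A_r) \bigr) \rtimes \Sigma \rightarrow G(A) $$
is surjective. Suppose that $(\Phi_1 \otimes \dots \otimes \Phi_r) \circ \sigma$ represents an element of its kernel. Then it fixes every indecomposable projective, up to a common shift. A tensor product of minimal complexes is minimal, so each $\Phi_i(A_i)$ is a shift of $A_i$. By (D1), each $\Phi_i$ is a shift of an automorphism $\alpha_i$ of $A_i$.

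The automorphism $(\alpha_1 \otimes \dots \otimes \alpha_r) \circ \sigma$ fixes every vertex of the quiver of $A$. If all $e_i \ge 2$, this forces $\sigma = 1$ and each $\alpha_i$ to fix the vertices of its quiver. Up to an inner automorphism, $\alpha_i$ then multiplies each arrow by a polynomial in the basic cycle with non-zero constant term. Any choice of such polynomials defines an automorphism of the star, so these automorphisms form a connected group. Hence $\Phi_i$ is trivial in $G(A_i)$.
\end{proof}

For a symmetric algebra $A$, the quotient of the bounded derived category by $\per A$ is the stable module category \cite{Ri2}. A derived equivalence induces a stable equivalence of Morita type \cite{Ri3}. So we have a homomorphism $\DPic(A) \rightarrow \StPic(A)$, where $\StPic(A)$ is the group of bimodules inducing such equivalences, taken up to isomorphism in the stable category of bimodules.

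\begin{Theorem}\label{thm:stable}
If $A$ is a tensor product of $r \ge 2$ Brauer tree algebras then $\DPic(A) \rightarrow \StPic(A)$ is injective.
\end{Theorem}
\begin{proof}
We may assume that the factors are stars. Let $\Phi$ lie in the kernel and let $S = S_1 \otimes \dots \otimes S_r$ be a simple module. The group $\Pic^0(A)$ fixes $S$. So by Theorem \ref{thm:dpic} we have $\Phi(S) \cong Y_1 \otimes \dots \otimes Y_r$ for some bounded complexes $Y_i$ of $A_i$-modules. This object is stably isomorphic to $S$.

Restriction to $A_i$ preserves projectives. It gives a stable isomorphism
$$ Y_i \otimes \bigotimes_{j \ne i} H^*(Y_j) \cong S_i, $$
where the second factor is a graded vector space. Since $S_i$ is non-zero and indecomposable in the stable category, $H^*(Y_j)$ is one-dimensional for all $j \ne i$. As $r \ge 2$, this holds for every $j$. So $\Phi(S) \cong S'[d]$ for some simple module $S'$ and some $d \in \Z$.

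It follows that one of $S$ and $S'$ is the $|d|$th syzygy of the other. Simple $A_i$-modules have infinite projective dimension. So by the K\"unneth formula, the minimal projective resolution of a simple $A$-module has at least $r \ge 2$ indecomposable summands in each positive degree. No positive syzygy of a simple module is therefore simple, and $d = 0$.

Thus $\Phi$ permutes the simple modules, so it is a Morita equivalence. Its bimodule is indecomposable, is not projective and is stably isomorphic to $A$. Hence it is isomorphic to $A$.
\end{proof}

\begin{Remark}
Together with section \ref{sec:example}, this shows that the stable Picard group of $\k[S_3 \times S_3]$ in characteristic $3$ contains non-abelian free groups. By contrast, the stable category of $\k S_3$ has only four indecomposable objects, and a subgroup of finite index in the braid group fixes them all.
\end{Remark}

\end{document}
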